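# Symmetric random walks on Homeo⁺(ℝ) by gambler's ruin

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorems of Deroin, Kleptsyn, Navas and Parwani on symmetric random walks by homeomorphisms of the line: recurrence, existence and uniqueness of the stationary measure, zero-drift coordinates, the ratio limit theorem from every point, and global stability at a finite distance. We construct the zero-drift coordinate first, as a limit of gambler's ruin probabilities. The rest follows from a maximum principle and textbook martingale theory. No ergodic theorem or ergodic decomposition is used.

## 1. Introduction

Let $\mu$ be a probability measure on $\mathrm{Homeo}^+(\mathbb R)$ with finite support $S$. Assume that $\mu(g)=\mu(g^{-1})$ and that the group $G$ generated by $S$ has no global fixed point. For independent $g_1,g_2,\dots$ of law $\mu$, put
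$$X_n^x=g_n\circ\dots\circ g_1(x),\qquad Pf(x)=\sum_{g\in S}\mu(g)f(gx).$$
A function is *harmonic* if $Pf=f$. A *stationary measure* is a nonzero Radon measure $\nu$ with $\sum\mu(g)g_*\nu=\nu$. An orbit is *discrete* if it meets every compact set in a finite set.

**Theorem.**

**(a)** There is a compact interval $K$ such that, for every $x$, almost surely $X_n^x$ visits $K$ infinitely often, $\limsup X_n^x=+\infty$ and $\liminf X_n^x=-\infty$.

**(b)** A stationary measure $\nu$ exists.

*Assume in (c)–(f) that $G$ has no discrete orbit.*

**(c)** The measure $\nu$ is unique up to a scalar. It has no atoms and gives infinite mass to every half-line. Its support $M$ is the unique minimal nonempty closed invariant set.

**(d)** Let $u$ be a distribution function of $\nu$. The formula $\bar g\circ u=u\circ g$ defines a minimal action $g\mapsto\bar g$ on $\mathbb R$ with zero drift:
$$\sum_g\mu(g)\,\bar g(t)=t\qquad\text{for all }t.$$
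Every $\bar g$ is a Lipschitz homeomorphism with $\sup_t|\bar g(t)-t|<\infty$. If $G$ acts minimally, then $u$ is a homeomorphism.

**(e)** Let $x\in\mathbb R$ and let $\varphi\in C_c(\mathbb R)$ satisfy $\varphi\ge0$ and $\nu(\varphi)>0$. Almost surely, for all $\psi\in C_c(\mathbb R)$,
$$\frac{\psi(X_1^x)+\dots+\psi(X_N^x)}{\varphi(X_1^x)+\dots+\varphi(X_N^x)}\longrightarrow\frac{\nu(\psi)}{\nu(\varphi)}.$$

**(f)** Let $\Lambda$ be the closed group of those $\ell\in\mathbb R$ for which $t\mapsto t+\ell$ commutes with every $\bar g$. For $x<y$, the difference $u(X_n^y)-u(X_n^x)$ converges almost surely to a random element $L$ of $\Lambda$.

Call a nondegenerate compact interval *contractible* if it has $G$-images of arbitrarily small length inside some compact set. For $x<y$, let $E_{x,y}$ be the event that
$$\mathbf 1_J(X_n^x)\,|X_n^y-X_n^x|\to0\quad\text{for every compact interval }J.$$

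**Corollary 1 (global stability at a finite distance).** Suppose that $G$ acts minimally. Then $\mathbb P(E_{x,y})>0$ if and only if $[x,y]$ is contractible. Exactly one of the following holds.

1. $G$ is conjugate to a group of translations, and no interval is contractible.
2. (*Weak contraction.*) After a conjugacy, $G$ commutes with $x\mapsto x+1$, the contractible intervals are those of length less than $1$, and $\mathbb P(E_{x,y})=1-(y-x)$ for $x<y<x+1$.
3. (*Strong contraction.*) Every interval $[x,y]$ is contractible, and $\mathbb P(E_{x,y})=1$ for all $x<y$.

**Corollary 2.** Every finitely generated subgroup of $\mathrm{Homeo}^+(\mathbb R)$ is conjugate to a group of Lipschitz homeomorphisms, each with bounded displacement.

### Previous work

These results are due to Deroin, Kleptsyn, Navas and Parwani [DKNP]. In their numbering:

- (a) is Proposition 4.2 and Theorem 4.3, and (b) is Theorem 5.1.
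- (c) and (e) contain Theorem 6.5.
- (d) comes from Propositions 8.1 and 8.4.
- The corollaries contain Theorems 7.2 and 8.5.

Part (f) and the exact probability in Corollary 1 refine their Theorem 7.2. The topological trichotomy is due to Malyutin, after McCleary; see [DKNP, Theorem 7.1].

The proof in [DKNP] begins with recurrence. It builds $\nu$ from a randomly stopped chain, Krylov–Bogolyubov averaging and a sum over excursions. Uniqueness and (e) use the Chacon–Ornstein theorem, a comparison of nearby trajectories, ergodic decomposition, and a separate argument for non-minimal actions. Zero drift comes last.

The later treatments I know keep these tools. The monograph [DNR, §4.4] and Gordenko [Go] use the stopping construction. Brofferio, Buraczewski and Szarek [BBS] extend uniqueness to non-symmetric walks under recurrence and further hypotheses. They quote existence from a theorem of Lin, and again use Chacon–Ornstein and ergodic decomposition.

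### What is new

The contribution is the proof, which runs in the opposite order.

- A monotone harmonic function is constructed directly, with no recurrence assumed. It gives existence and zero drift together, and then recurrence.
- Uniqueness follows from optional stopping and a maximum principle. The same principle excludes atoms and produces the minimal set.
- The ratio limit theorem is deduced from uniqueness, for all starting points and for minimal and non-minimal actions alike.
- Contraction follows from (f), with no prior structure theory of the action.

Several ingredients have known sources. The area identity in Lemma 2 is the idea of [DKNP, §8], which goes back to [DKN, Proposition 5.7]. We prove it by differentiation and apply it to discontinuous functions too, which makes it available from the start. The distance martingale in (f) and the idea of looking at a largest atom are also in [DKNP]. Hitting probabilities give stationary measures for certain non-symmetric walks in [Go]. A normalization similar to (1) appears in [De]. The proof of (e) adapts Breiman's argument for compact spaces [Br].

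### Tools

We use Helly's selection theorem for monotone functions and for locally bounded families of measures, optional stopping, convergence of nonnegative martingales, and the following two standard facts.

**(M1)** A martingale with uniformly bounded increments almost surely either converges to a finite limit or has $\limsup=+\infty$ and $\liminf=-\infty$ [Du, Theorem 4.3.1].

**(M2)** (Lévy's conditional Borel–Cantelli lemma.) If the $Y_n\ge0$ are adapted and uniformly bounded, then almost surely
$$\sum_{n\le N}Y_n=(1+o(1))\sum_{n\le N}\mathbb E(Y_n\mid\mathcal F_{n-1})+O(1).$$
This is the strong law for square-integrable martingales [W, §§12.13–12.15], since the conditional variance of $Y_n$ is at most a constant times its conditional mean.

## 2. Scale functions

By analogy with one-dimensional diffusions, call a nonconstant, nondecreasing harmonic function $u:\mathbb R\to\mathbb R$ a *scale*. Write
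$$m=\min_{g\in S}\mu(g),\qquad \Delta u(x)=u(x+1)-u(x).$$

The map $x\mapsto\max_{g\in S}gx$ is an increasing homeomorphism. Since $S=S^{-1}$, its inverse is $x\mapsto\min_{g\in S}gx$. It moves every point to the right, because $G$ has no global fixed point. It is therefore conjugate to $x\mapsto x+1$. The Theorem is invariant under conjugacy, so in proving it we assume that
$$\max_{g\in S}gx=x+1,\qquad\min_{g\in S}gx=x-1\qquad\text{for all }x.\tag{1}$$

Suppose that $u$ is nondecreasing and that $Pu(x)=u(x)$ at some point $x$. By (1), the vanishing sum $\sum\mu(g)(u(gx)-u(x))$ is at least $m\Delta u(x)-\Delta u(x-1)$ and at most $\Delta u(x)-m\Delta u(x-1)$. Hence
$$m\,\Delta u(x-1)\le\Delta u(x)\le m^{-1}\Delta u(x-1).\tag{2}$$

**Lemma 1.** *A scale exists.*

*Proof.* Let $p_n(x)$ be the probability that $(X_k^x)_{k\ge0}$ enters $(n,\infty)$ without having entered $(-\infty,-n)$. The maps preserve order, so $p_n$ is nondecreasing. It equals $0$ on $(-\infty,-n)$ and $1$ on $(n,\infty)$, and $Pp_n=p_n$ on $[-n,n]$.

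The increments $\Delta p_n(k)$, $k\in\mathbb Z$, sum to $1$ and vanish unless $-n-1\le k\le n$. By (2),
$$\Delta p_n(k)\le m^{-|k|}\Delta p_n(0)\qquad(k\in\mathbb Z).$$
So $\Delta p_n(0)>0$, and the nondecreasing functions $(p_n-p_n(0))/\Delta p_n(0)$ are uniformly bounded on each compact set. By Helly's theorem a subsequence converges everywhere to a nondecreasing $u$, with $u(0)=0$ and $u(1)=1$. Since $P$ is a finite sum, $Pu=u$. ∎

**Lemma 2.** *Let $u$ be nonconstant and nondecreasing, with $Pu=u+\alpha$ for a constant $\alpha$. Then $\alpha=0$, and there are constants $c,C$ such that*
$$0<c\le\Delta u(x)\le C\qquad\text{for all }x.\tag{3}$$

*Proof.* For $x\le y$ we have $\sum\mu(g)(u(gy)-u(gx))=u(y)-u(x)$, and all terms are nonnegative. This gives the right-hand inequality in
$$m\,(u(y)-u(x))\le u(gy)-u(gx)\le m^{-1}(u(y)-u(x))\qquad(g\in S).\tag{4}$$
The left-hand one follows by using $g^{-1}$.

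Thus $\bar g:u(x)\mapsto u(gx)$ is a well-defined increasing bijection of $u(\mathbb R)$, with difference quotients in $[m,1/m]$. Extend it by continuity to the closure of $u(\mathbb R)$, affinely over the bounded complementary intervals, and with slope $1$ over any unbounded ones. We get homeomorphisms $\bar g$ of $\mathbb R$ with the same bounds on difference quotients. The identities
$$\overline{g^{-1}}=\bar g^{-1},\qquad\sum_g\mu(g)\bar g(t)=t+\alpha\tag{5}$$
hold on $u(\mathbb R)$ and are preserved by each extension.

Define
$$A_g(t)=\int_{\bar g^{-1}(t)}^{t}(\bar g(s)-t)\,ds,\qquad A=\sum_g\mu(g)A_g.$$
The integrand vanishes at $s=\bar g^{-1}(t)$ and has difference quotients in $[m,1/m]$. Whichever endpoint is larger, it follows that
$$\frac m2\,|t-\bar g^{-1}(t)|^2\le A_g(t)\le\frac1{2m}\,|t-\bar g^{-1}(t)|^2.\tag{6}$$
The function $A_g$ is locally Lipschitz, and Leibniz's rule gives
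$$A_g'(t)=\bar g(t)+\bar g^{-1}(t)-2t\quad\text{almost everywhere}.$$
By (5) and symmetry, $A'=2\alpha$. Since $A\ge0$ on the whole line, $\alpha=0$ and $A$ is constant.

Put $\delta(x)=\max_{g\in S}|u(gx)-u(x)|=\max(\Delta u(x-1),\Delta u(x))$. Averaging (6) at $t=u(x)$ gives
$$\frac{m^2}2\,\delta(x)^2\le A\le\frac1{2m}\,\delta(x)^2.$$
As $u$ is nonconstant, $A>0$. So $\delta$ lies between two positive constants. Finally, $m\delta\le\Delta u\le\delta$ by (2). ∎

**Proof of (b).** Let $\nu$ be a nonzero Radon measure and let $u$ be a distribution function, so that $\nu(x,y]=u(y)-u(x)$. By symmetry,
$$\sum_g\mu(g)\,g_*\nu(x,y]=Pu(y)-Pu(x).$$
So $\nu$ is stationary exactly when $Pu-u$ is constant. By Lemma 2,
$$\nu\text{ is stationary}\iff u\text{ is a scale}.\tag{7}$$
If $u$ is a scale, so is its right-continuous version $x\mapsto u(x+)$. Lemma 1 now gives (b). ∎

**Proof of (a).** Let $u$ be a scale. By (1) and (3), the martingale $u(X_n^x)$ has increments bounded by $C$. At each step it increases by at least $c$ with conditional probability at least $m$, so almost surely it does not converge. By (M1) it oscillates between $-\infty$ and $+\infty$, and hence so does $X_n^x$. The steps of $X_n^x$ have length at most $1$, so it visits $K=[0,1]$ infinitely often. ∎

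## 3. Uniqueness and zero drift

**Lemma 3 (maximum principle).** *A bounded, upper semicontinuous harmonic function $f$ attains its supremum. The set where it does so is closed and $G$-invariant.*

*Proof.* Stopping $X_n^x$ at its first visit to $K$ gives $f(x)\le\max_Kf$ for every $x$. The set of maximum points is closed by semicontinuity. If $x$ belongs to it, then $Pf(x)=f(x)$ forces $gx$ to belong to it for every $g\in S$. ∎

For the rest of the proof of the Theorem, assume that $G$ has no discrete orbit.

**Lemma 4.** *Every scale $u$ is continuous. The support $M$ of the measure $du$ is invariant and is contained in every nonempty closed invariant set.*

*Proof.* The jump function $j(x)=u(x+)-u(x-)$ is harmonic, and it is bounded by (3). For $\varepsilon>0$ the set $\{j\ge\varepsilon\}$ is locally finite, so $j$ is upper semicontinuous. If $j\not\equiv0$, then by Lemma 3 its maximum points form a nonempty, locally finite invariant set. This gives a discrete orbit. So $u$ is continuous.

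The set $M$ is invariant by (4). Let $F$ be nonempty, closed and invariant. By (1), $F+\mathbb Z=F$. The map
$$\pi(x)=\max\bigl(F\cap(-\infty,x]\bigr)$$
is nondecreasing, commutes with $G$, and satisfies $x-1\le\pi(x)\le x$. Hence $u\circ\pi$ is also a scale, and so it is continuous.

Let $(a,b)$ be a component of $\mathbb R\setminus F$. The function $u\circ\pi$ equals $u(a)$ on $[a,b)$ and $u(b)$ at $b$. Therefore $u(a)=u(b)$, and $M\subset F$. ∎

It follows that *every bounded continuous harmonic function $f$ is constant*. Indeed, by Lemma 3 applied to $f$ and $-f$, and by Lemma 4, every point of $M$ is both a maximum point and a minimum point of $f$.

**Proof of (c).** By (3), (7) and Lemma 4, only uniqueness remains. Let $u,v$ be scales with $u(0)=v(0)=0$, and choose $c,C$ so that (3) holds for both. For each integer $n\ge1$, choose $\lambda_n,\beta_n$ so that
$$w_n=v-\lambda_nu-\beta_n$$
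vanishes at $n$ and at $-n$. By (3), $c/C\le\lambda_n\le C/c$. Hence $|w_n|\le B:=C+C^2/c$ on $[-n-1,-n]\cup[n,n+1]$.

A walk started in $[-n,n]$ almost surely leaves it, and lands in one of these two intervals. By optional stopping, $|w_n|\le B$ on $[-n,n]$. Subtracting $w_n(0)$ gives
$$|v-\lambda_nu|\le2B\quad\text{on }[-n,n].$$
Let $\lambda$ be a limit point of $(\lambda_n)$. Then $v-\lambda u$ is bounded, continuous and harmonic, hence constant. So $dv=\lambda\,du$. ∎

**Proof of (d).** The scale $u$ is continuous by Lemma 4 and onto by (3). The maps $\bar g$ of Lemma 2 are therefore determined by $\bar g\circ u=u\circ g$, and they generate an action of $G$. The drift is zero by (5). For $g\in S$, the map $\bar g$ is $1/m$-Lipschitz and moves points by at most $C$. Being Lipschitz and having bounded displacement both pass to compositions.

The preimage under $u$ of a nonempty closed invariant set contains $M$, by Lemma 4. Also $u(M)=\mathbb R$, because $u$ is constant on the closure of each component of $\mathbb R\setminus M$. So the new action is minimal. If $G$ acts minimally, then $M=\mathbb R$ and $u$ is strictly increasing. ∎

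## 4. The ratio limit theorem

**Proof of (e).** Let $\sigma_N=\sum_{n=1}^N\delta_{X_n^x}$. For nonnegative $f\in C_c(\mathbb R)$, fact (M2) with $Y_n=f(X_n^x)$ says that almost surely
$$\sigma_N(f)=(1+o(1))\,\sigma_N(Pf)+O(1).\tag{8}$$
Let $\mathcal D$ be the countable family consisting of the functions $P^k\varphi$, $k\ge0$, and the nonnegative, compactly supported, piecewise linear functions with rational vertices. Fix a trajectory that visits $K$ infinitely often and satisfies (8) for all $f\in\mathcal D$.

The open set $\{\varphi>0\}$ meets $M$, so by Lemma 4 it meets every orbit. The open sets $\{P^k\varphi>0\}$ therefore cover $\mathbb R$. For compact $J$, it follows that $\mathbf 1_J$ is bounded by a finite positive combination of the $P^k\varphi$. By (8) and induction on $k$, we have $\sigma_N(P^k\varphi)=O(\sigma_N(\varphi)+1)$. Hence
$$\sigma_N(J)=O(\sigma_N(\varphi)+1).$$

Taking $J=K$ shows that $\sigma_N(\varphi)\to\infty$. The measures $\sigma_N/\sigma_N(\varphi)$ are thus bounded on each compact set, and so they are relatively compact in the vague topology. Any limit point $\eta$ has $\eta(\varphi)=1$. By (8) it also satisfies $\eta(f)=\eta(Pf)$ for all $f\in\mathcal D$, so it is stationary. By (c), $\eta=\nu/\nu(\varphi)$. The whole sequence therefore converges vaguely to this measure, which is (e). ∎

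## 5. Contraction

**Proof of (f).** The difference $u(X_n^y)-u(X_n^x)$ is a nonnegative martingale, so it converges almost surely to a finite limit $L$. Let $W\subset\mathbb R^2$ be the set of subsequential limits of
$$Z_n=(u(X_n^x),u(X_n^y)).$$
This set is closed, is nonempty by (a), and lies in the line $\{(t,t+L):t\in\mathbb R\}$.

We claim that $W$ is almost surely invariant under the diagonal action. Let $g\in S$ and let $U$ be a rational open rectangle. Whenever $Z_n\in\bar g^{-1}U$, we have $Z_{n+1}\in U$ with conditional probability at least $m$. By (M2), almost surely, if $\bar g^{-1}U$ is visited infinitely often then so is $U$. There are only countably many pairs $(g,U)$, so the claim follows.

The projection of $W$ to the first coordinate is thus nonempty, closed and invariant. By the minimality in (d), $W$ is the whole line $\{(t,t+L)\}$. Invariance of this line says that $\bar g(t+L)=\bar g(t)+L$ for all $g$ and $t$. ∎

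This completes the proof of the Theorem. We now drop the normalization (1).

**Proof of Corollary 1.** Homeomorphisms are uniformly continuous on compact sets, so conjugacy preserves both contractibility and the events $E_{x,y}$. By (d), we may therefore assume that $u$ is the identity.

By (a) and (f), $E_{x,y}=\{L=0\}$ up to a null set. If this event has positive probability, the visits to $K$ show that $[x,y]$ is contractible, even inside a fixed compact neighbourhood of $K$. On the other hand, if $0<\ell\in\Lambda$, every image of an interval of length at least $\ell$ has length at least $\ell$. Such an interval is not contractible.

There are three possibilities for the closed group $\Lambda$.

- If $\Lambda=\mathbb R$, every $g$ is a translation. This is case 1.
- If $\Lambda$ is infinite cyclic, rescale so that $\Lambda=\mathbb Z$. For $x<y<x+1$, the martingale $X_n^y-X_n^x$ stays in $(0,1)$. Hence $L\in\{0,1\}$ and $\mathbb EL=y-x$. This is case 2.
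- If $\Lambda=\{0\}$, then $L=0$ almost surely. This is case 3.

In each case every contractible interval $[x,y]$ has $\mathbb P(E_{x,y})>0$. ∎

**Proof of Corollary 2.** As in [DKNP], add the translations by $1$ and $\sqrt2$ to the generators. The enlarged group acts minimally. Apply (d) to the uniform measure on a finite symmetric generating set. ∎

## 6. Oscillation for infinite support

The oscillation statement in (a) is proved in [DKNP] for countably supported symmetric $\mu$ as well. For completeness we include this case, following their argument.

Fix $a$, and let $p(x)=\mathbb P(X_n^x\ge a\text{ infinitely often})$. This function is nondecreasing and harmonic, with values in $[0,1]$. Construct $\bar g$ and $A_g$ from $u=p$ as in Lemma 2, using $\mu(g)$ in place of $m$. That construction does not use (1).

Every $\bar g$ is now the identity outside $[0,1]$, so
$$A_g(t)=\int_0^t(\bar g(s)+\bar g^{-1}(s)-2s)\,ds,$$
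with uniformly bounded integrands. By (5), $\sum\mu(g)A_g=0$, and by (6) every $\bar g$ is the identity. Thus $p$ is $G$-invariant. Every orbit is unbounded in both directions, so $p$ is constant.

By Lévy's zero–one law this constant is $0$ or $1$. Symmetry gives $\mathbb P(X_n^a\ge a)\ge1/2$ for every $n$, so $p\equiv1$. Since $a$ is arbitrary, $\limsup X_n^x=+\infty$ almost surely. Reflecting the line gives the statement for $\liminf$.
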